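\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathfrak d}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\mi}{m^{\rm in}}
\newcommand{\mo}{m^{\rm out}}
\newcommand{\cs}{\mathsf c}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\begin{document}

\title[Skyrmion bags]{Existence and properties of skyrmion bags for the chiral magnetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

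\begin{abstract}
The energy of a planar chiral ferromagnet with easy-axis anisotropy is minimized in the homotopy classes whose degree $Q$ is opposite in sign to that of the skyrmion. For every subcritical Dzyaloshinskii-Moriya constant, minimizers are shown to exist for all sufficiently large $Q$. They are ``skyrmion bags'': the magnetization is reversed on an area of order $Q\log^2Q$, which holds order $Q$ inverted skyrmions. The minimal energy exceeds $Q$ times the skyrmion energy by an amount of order $\sqrt Q\log Q$. For weak interaction, the low degrees are shown to have no minimizer. The proofs rest on a calibration, the isoperimetric inequality, and a $\Gamma$-limit for the excess energy.
\end{abstract}
\maketitle

\section{Introduction}

We study the energy of a chiral ferromagnetic film,
\begin{equation}\label{E}
E(m):=\int_{\R^2}|\nabla m|^2+|m'|^2+2\kappa\,m'\cdot\nabla m_3\,dx,
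\end{equation}
where $\kappa>0$ and the magnetization $m=(m',m_3)$ belongs to
\[
\M:=\{m:\R^2\to\Sp\;:\;m-e_3\in H^1(\R^2;\R^3)\}.
\]
The three terms model exchange, easy-axis anisotropy, and the Dzyaloshinskii-Moriya interaction. Each $m\in\M$ has an integer degree
\[
\deg m:=\frac1{4\pi}\int_{\R^2}J(m)\,dx,\qquad J(m):=m\cdot(\partial_1m\times\partial_2m),
\]
and the basic variational question is for which $Q\in\Z$ the infimum
\[
I(Q):=\inf\{E(m):m\in\M,\ \deg m=Q\}
\]
is attained. A minimizing sequence can fail to converge in two ways: it can concentrate degree at points, and it can split into pieces that move apart.

In our sign convention the ordinary magnetic skyrmion \cite{BH} has degree $-1$, and it was long the main object of study. Rybakov and Kiselev \cite{RK} and Foster et al.\ \cite{Fo} then found stable states of large degree and opposite sign in simulations, and \cite{Fo} also reports them in experiments on liquid crystals. Such a \emph{skyrmion bag} consists of a closed domain wall that encloses many inverted skyrmions.

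The rigorous theory in the plane has centered on the degree of the single skyrmion; see subsection \ref{ss:lit}. To our knowledge, the existence of a minimizer of \eqref{E} of positive degree has been open for every value of $\kappa$. Attraction at long range, a common route to existence, is not expected to help, because chiral walls and skyrmions repel each other.

We prove existence in every large degree, in the whole subcritical range of $\kappa$. The strategy comes from the work of Gelantalis, Wagner, and Westdickenberg \cite{GWW} on Cahn-Hilliard droplets. They subtract the bulk energy, control what remains by the isoperimetric inequality, and overcome the lack of compactness in a growing domain by means of a sharp-interface limit, in which every escaping piece pays for its own perimeter. We treat a bag as a droplet in this sense. The main results are theorem \ref{t:main} and proposition \ref{p:small}, and the main tools are theorem \ref{t:gamma} and proposition \ref{p:bind}.

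\subsection{The subcritical parameter regime}
An optimal straight wall between $e_3$ and $-e_3$ has energy $4-\pi\kappa$ per unit length. For $\kappa>4/\pi$, large reversed disks make $E$ unbounded below. We therefore assume throughout that
\[
0<\kappa<4/\pi .
\]
The map $h(x):=(\sin\Theta(r)\,x/r,\cos\Theta(r))$, $r=|x|$, is critical for $E$ if
\begin{equation}\label{ode}
(r\Theta')'=(r+r^{-1})\sin\Theta\cos\Theta+\kappa\sin^2\Theta .
\end{equation}
The following facts about this equation are proved in the appendix.

\begin{lemma}\label{l:profile}
Equation \eqref{ode} has a smooth solution with $\Theta(0)=0$, $\Theta'>0$, and $\Theta(\infty)=\pi$. The functions $p:=\Theta'$, $s:=\sin\Theta$, and $q:=s/r$ decay exponentially and satisfy
\begin{equation}\label{tri}
|p-q|<s<p+q\qquad\text{on }(0,\infty).
\end{equation}
Moreover $\eta:=(p^2+q^2-s^2)/(2pq)$ satisfies $\sup_{r\ge r_0}|\eta|<1$ for every $r_0>0$.
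\end{lemma}

\begin{notation}
We fix such a solution and call $h$ the \emph{hole}. It has degree $1$ and tends to $-e_3$ at infinity, while $-h\in\M$ is the skyrmion. We set
\[
\mu:=E(h)=E(-h),\qquad D(m):=E(m)-\mu\deg m,\qquad \Delta(Q):=I(Q)-\mu Q .
\]
The letters $c,C$ denote positive constants that depend only on $\kappa$.
\end{notation}

We will see that $0<\mu<8\pi$. A unit of positive degree costs $8\pi$ when it concentrates at a point. As a hole it costs only $\mu$, but holes must sit in a reversed region, whose boundary carries energy. Thus a gain proportional to $Q$ competes with a surface cost, as in the formation of a droplet.

\subsection{First result: minimizers in every large degree}

\begin{theorem}\label{t:main}
Let $0<\kappa<4/\pi$. There is $Q_0=Q_0(\kappa)$ such that for every integer $Q\ge Q_0$ the infimum $I(Q)$ is attained and
\begin{equation}\label{asym}
c\sqrt Q\log Q\le I(Q)-\mu Q\le C\sqrt Q\log Q .
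\end{equation}
Every minimizer $m$ satisfies
\begin{equation}\label{area}
c\,Q\log^2Q\le|\{m_3<0\}|\le C\,Q\log^2Q .
\end{equation}
In addition there are at least $cQ$ disjoint disks $B_{c\log Q}(z_i)$ on which $m-h(\cdot-z_i)$ has $H^1$ norm $o(1)$, uniformly as $Q\to\infty$.
\end{theorem}

\subsection{Second result: no minimizers in low degree}
The restriction to large degree cannot be dropped.

\begin{proposition}\label{p:small}
If $\kappa<1$ and $1\le Q<2\kappa^{-2}-2$, then $I(Q)=8\pi Q$ and the infimum is not attained.
\end{proposition}

\begin{remark}
We do not determine the smallest admissible $Q_0$, and we make no claim about uniqueness or about the limiting shape of the set $\{m_3<0\}$.
\end{remark}

\subsection{Binding via the $\Gamma$-limit}
Lemma \ref{l:cal} below writes $D(m)$ as the integral of a nonnegative density $\dd(m)$ that vanishes on holes. Given lengths $L_n\to\infty$ and an open set $U$, we put
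\[
\DD_n(m;U):=\frac1{L_n}\int_{L_nU}\dd(m)\,dx .
\]
We say that $m_n$ \emph{converges to the set $F$ in $U$} if $m_n(L_n\,\cdot)\to(1-2\cdot\mathbf 1_F)e_3$ in $L^2_{loc}(U)$.

\begin{theorem}[$\Gamma$-limit]\label{t:gamma}
There is $\sigma=\sigma(\kappa)\in(0,\infty)$ such that the following hold for every sequence $L_n\to\infty$.
\begin{itemize}
\item[(i)] If $m_n\in H^1_{loc}(L_nU;\Sp)$ and $\DD_n(m_n;U)$ is bounded, then
\begin{equation}\label{dilute}
\int_{L_nU'}|\nabla m_n|^2+|m_n'|^2\,dx=o(L_n^2)\qquad\text{for all }U'\Subset U .
\end{equation}
A subsequence converges in $U$ to a set $F$, and along any such subsequence $\liminf\DD_n(m_n;U)\ge\sigma\per(F;U)$.
\item[(ii)] Every bounded set $F$ of finite perimeter is the limit in $\R^2$ of maps $m_n\in\M$ with $D(m_n)/L_n\to\sigma\per(F)$.
\end{itemize}
\end{theorem}

It will follow that a large, nearly minimizing bag has a long flat wall at its highest point. If two bags are placed with these walls facing each other, a stretch of both walls can be deleted. This gives the inequality behind theorem \ref{t:main}.

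\begin{proposition}[Strict binding]\label{p:bind}
For all large $Q$ and all $j\in\Z\setminus\{0,Q\}$,
\[
I(Q)+c\le I(j)+I(Q-j).
\]
\end{proposition}

\subsection{Additional related results in the literature}\label{ss:lit}
Melcher \cite{Me} proved the existence of a minimizing skyrmion in a strong applied field. Bernand-Mantel, Muratov, and Simon \cite{BMS} treated films with anisotropy and stray field, and Gustafson and Wang \cite{GW} studied radial profiles. Symmetry and uniqueness of the single skyrmion are the subject of the recent papers \cite{DMSS,Du,Li}. In particular, Duan \cite{Du} works with triangle inequalities for the profile and a pointwise identity for the energy density. Lemmas \ref{l:profile} and \ref{l:cal} are of this type. We prove them for \eqref{E} in order to be self-contained, and claim no novelty for them.

Less is known in other degrees. Muratov, Simon, and Slastikov \cite{MSS} obtain minimizers of higher degree, with the sign of the skyrmion, on bounded domains, where confinement keeps the skyrmions together. For the special potential $(1-m_3)^2$, there are explicit solutions of higher degree at one critical coupling \cite{BRS}, and Ibrahim, Miura, Rom\'an, and Shimizu \cite{IMRS} compute the infimum in each degree. For the Faddeev energy, Lin and Yang \cite{LY} deduce from sublinear growth that minimizers exist for an unspecified infinite set of charges. The $\Gamma$-limit is what allows us to reach \emph{every} large degree.

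Our technical tools include the projection method of \cite{HKL}, the blow-up method of \cite{FM}, concentration-compactness \cite{Lio}, and density estimates in the spirit of \cite{CC}.

\subsection{Generalizations and organization}
Rotating $m'$ by a right angle shows that our results also hold for the bulk form $\kappa\,m\cdot\operatorname{curl}m$ of the interaction. Existence persists in a weak applied field; see remark \ref{r:field}.

Section \ref{S:prelim} contains the calibration, the isoperimetric estimate, and a bound on the cost of changing the degree. In section \ref{S:exist} we prove theorem \ref{t:main} and proposition \ref{p:bind}, postponing one lemma to subsection \ref{ss:flat}. Proposition \ref{p:small} is proved in subsection \ref{ss:small} and theorem \ref{t:gamma} in subsection \ref{ss:gamma}.

\section{Notation and preliminary estimates}\label{S:prelim}

\begin{notation}
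We write
\[
X(m;U):=\int_U|\nabla m|^2+|m'|^2\,dx,\qquad V(m;U):=\int_U|\nabla m|^2+|m-e_3|^2\,dx,
\]
and omit $U$ when $U=\R^2$. Where $m\ne\pm e_3$, we write $m=(\sin\theta\,\tau,\cos\theta)$ with $\tau=(\cos\varphi,\sin\varphi)$. We denote by $(a_1,a_2)$ and $(b_1,b_2)$ the components of $\nabla\theta$ and $\sin\theta\,\nabla\varphi$ in the frame $(\tau,\tau^\perp)$. Then
\[
|\nabla m|^2=|a|^2+|b|^2,\qquad J(m)=a_1b_2-a_2b_1,\qquad m'\cdot\nabla m_3=-\sin^2\theta\,a_1 .
\]
On $\{m=\pm e_3\}$ we have $\nabla m=0$ a.e.
\end{notation}

Smooth maps are dense among $H^1$ maps from planar domains to $\Sp$ \cite{SU}. Consequently, if $m$ or $-m$ belongs to $\M$, then
\begin{equation}\label{degree}
\int_{\R^2}\omega(m)J(m)\,dx=\deg m\int_{\Sp}\omega
\end{equation}
for continuous $\omega$. By dominated convergence, \eqref{degree} extends to bounded $\omega$ that are continuous away from the poles.

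\subsection{Lower bound}
Through $\theta=\Theta(r)$ we regard $p,q,s,\eta$ as functions of $\theta\in(0,\pi)$, and hence as functions on the sphere minus its poles. Define $\Xi:\Sp\to\R^{3\times2}$ by $\Xi(h(x)):=\nabla h(x)$ and $\Xi(-e_3):=0$.

The map $\Xi$ is bounded, and it is Lipschitz on $\{\theta\ge\theta_0\}$ for every $\theta_0>0$. Indeed, for $r\ge2$, \eqref{tri} gives $s/2\le p\le3s/2$, and \eqref{ode} gives $|p'|+|q'|\le Cs$. So near $-e_3$ the coefficients $p,q$ are $O(s)$ and Lipschitz in $\theta$, while the polar frames vary at a rate $O(1/s)$.

Set $k:=s(q-\eta p)$ and $K(m):=k(\theta)\tau$, with $K(\pm e_3):=0$, and define
\[
\dd(m):=|\nabla m|^2+|m'|^2+2\kappa\,m'\cdot\nabla m_3-2\eta(m)J(m)-2\operatorname{div}K(m).
\]
This density is invariant under translations, and under rotations that act simultaneously on $x$ and $m'$.

\begin{lemma}[Calibration]\label{l:cal}
For $m\in H^1_{loc}(\R^2;\Sp)$ we have $0\le\dd(m)\le C(|\nabla m|^2+|m'|^2)$ and
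\begin{equation}\label{coer}
\dd(m)\ge c(\theta_0)|\nabla m-\Xi(m)|^2\quad\text{on }\{\theta\ge\theta_0\},\quad\text{for every }\theta_0>0 .
\end{equation}
The density vanishes identically if and only if $m\equiv\pm e_3$ or $m$ is a translate of $h$. If $m$ or $-m$ belongs to $\M$, then $D(m)=\int\dd(m)\,dx$. Finally, $0<\mu<8\pi$ and $E(m)\ge\mu|\deg m|$ on $\M$.
\end{lemma}

\begin{proof}
By \eqref{tri} we have $|\eta|<1$. Since $p^2+q^2-2\eta pq=s^2$, both $|p-\eta q|$ and $|q-\eta p|$ are at most $s$. Equation \eqref{ode} yields
\begin{equation}\label{Pi}
\Pi:=r^2(p^2-q^2-s^2)\qquad\text{satisfies}\qquad\frac{d\Pi}{dr}=2rs^2(\kappa p-1).
\end{equation}
Since $k=-\Pi/(2r)$, it follows that $dk/d\theta=p-\eta q-\kappa s^2$. Hence $K$ is $C^1$ on $\Sp$, with $|K|\le|m'|^2$ and $|DK|\le C|m'|$. This gives the upper bound on $\dd$. Inserting $\operatorname{div}K(m)=(dk/d\theta)\,a_1+(k/s)\,b_2$, we find that on $\{m\neq\pm e_3\}$
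\[
\dd(m)=(a_1-p)^2+(b_2-q)^2-2\eta(a_1-p)(b_2-q)+a_2^2+b_1^2+2\eta a_2b_1 .
\]
The right-hand side is at least $(1-|\eta|)|\nabla m-\Xi(m)|^2$. Together with lemma \ref{l:profile}, this proves $\dd\ge0$, \eqref{coer}, and $\dd(h)=0$.

If $\dd(m)\equiv0$, then $\nabla m\in\{0,\Xi(m)\}$ a.e., so $m$ is Lipschitz. On a component of $\{m\ne\pm e_3\}$ the map $h^{-1}\circ m$ has the identity as its gradient, so $m=h(\cdot-z)$ there for some $z$. The only possible boundary point of the component is $z$. Hence $m=h(\cdot-z)$ everywhere. If there is no such component, $m$ is constant.

If $m$ or $-m$ is in $\M$, then $K(m)\in W^{1,1}(\R^2)$, and \eqref{degree} gives
\[
\int\dd(m)\,dx=E(m)-2\deg m\int_{\Sp}\eta .
\]
Taking $m=h$ shows that $\mu=2\int_{\Sp}\eta<8\pi$. Taking $m=-h$ shows that $2\mu=\int\dd(-h)\,dx>0$. The last claim follows from $D(m)\ge0$ and $D(-m)\ge0$, because $E(-m)=E(m)$ and $\deg(-m)=-\deg m$.
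\end{proof}

\subsection{Elementary bounds}
We collect three lemmas and then prove them. The first allows us to join sphere-valued maps with no smallness assumption.

\begin{lemma}[Gluing]\label{l:glue}
Let $m^1,m^2\in H^1_{loc}(\R^2;\Sp)$, let $\chi:\R^2\to[0,1]$ be $1$-Lipschitz, and put $T:=\{0<\chi<1\}$. There is $m\in H^1_{loc}(\R^2;\Sp)$ with $m=m^1$ on $\{\chi=1\}$, $m=m^2$ on $\{\chi=0\}$, $|m-m^2|\le C|m^1-m^2|$, and
\[
X(m;T)\le C\Big(X(m^1;T)+X(m^2;T)+\int_T|m^1-m^2|^2\,dx\Big).
\]
\end{lemma}

In particular we can \emph{cut} a map $m\in\M$. Let $U_t$ be either $B_t(x_0)$ or $\{x_2>-t\}$, and let $T:=U_{t+1}\setminus U_t$. Gluing to $e_3$ produces $\mi,\mo\in\M$ such that $(\mi,\mo)=(m,e_3)$ on $U_t$, $(\mi,\mo)=(e_3,m)$ outside $U_{t+1}$, and
\begin{equation}\label{cut}
V(\mi;T)+V(\mo;T)\le CV(m;T),\qquad|\mi-e_3|\le C|m-e_3| .
\end{equation}

\begin{lemma}[Local bound and rigidity]\label{l:rigid}
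For compactly supported Lipschitz functions $\chi\ge0$,
\begin{equation}\label{cacc}
\int\chi^2|\nabla m|^2\,dx\le C\int\chi^2\dd(m)+(\chi^2+|\nabla\chi|^2)|m'|^2\,dx .
\end{equation}
If $R_n\to\infty$ and $\int_{B_{R_n}}\dd(m_n)\,dx\to0$, then a subsequence of $m_n$ converges strongly in $H^1_{loc}$ to $e_3$, to $-e_3$, or to a translate of $h$.
\end{lemma}

To define the reversed phase in a way that ignores the holes, fix $R_0$ so large that the mean of $h_3$ over any disk of radius $R_0$ is at most $-3/4$. Let $\bar m_3(x)$ be the mean of $m_3$ over $B_{R_0}(x)$, and put
\[
\Phi:=\min\{1,\max\{0,\tfrac12-\bar m_3\}\}.
\]

\begin{lemma}[Isoperimetric estimate]\label{l:iso}
There is $R_1=R_1(\kappa)$ such that for all open $U$ and all $m\in H^1_{loc}(U+B_{R_1};\Sp)$,
\begin{equation}\label{bv}
\int_U|\nabla\Phi|\,dx\le C\int_{U+B_{R_1}}\dd(m)\,dx .
\end{equation}
For $m\in\M$,
\begin{gather}
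X(m)\le CD(m)+C\int|m'|^4\,dx,\qquad V(m)\le CD(m)+C\int|m-e_3|^4\,dx,\label{quart}\\
V(m)\le C\big(D(m)+D(m)^2\big).\label{iso}
\end{gather}
In particular $D(m)>0$ unless $m\equiv e_3$, and $\Delta(j)\ge c$ for all $j\ne0$.
\end{lemma}

We will also use the following consequence of the embedding $H^1(B_1)\subset L^4(B_1)$, averaged over all unit disks. Let $(f,Y)$ be either $(m',X)$ or $(m-e_3,V)$. Then for all $\delta>0$,
\begin{equation}\label{sob}
\int_U|f|^4\,dx\le C\big|\{x\in U+B_1:Y(m;B_1(x))>\delta\}\big|+C\delta\,Y(m;U+B_2).
\end{equation}

\begin{proof}[Proof of lemma \ref{l:glue}]
Let $w:=\chi m^1+(1-\chi)m^2$. For $y\in\R^3$ with $|y|\le1/2$, let $P_y(w)$ be the point where the ray from $y$ through $w$ meets $\Sp$. Then $P_y$ is the identity on $\Sp$ and $|DP_y(w)|\le C/|w-y|$. It follows that $|P_y(w)-m^2|\le C|w-m^2|$. Since $|w-y|^{-2}$ is integrable in $y$, uniformly in $w$, Fubini's theorem provides $y$ for which $m:=P_y(w)$ is in $H^1_{loc}$ and $\int_T|\nabla m|^2\le C\int_T|\nabla w|^2$.
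\end{proof}

\begin{proof}[Proof of lemma \ref{l:rigid}]
Let $\bar\eta:=\mu/8\pi\in(0,1)$, the mean of $\eta$ over $\Sp$. The function $g(\theta):=\int_0^\theta(\eta(t)-\bar\eta)\sin t\,dt$ satisfies $|g|\le C\sin^2\theta$. By approximation, as for \eqref{degree}, we have $\operatorname{curl}(g(\theta)\nabla\varphi)=(\eta-\bar\eta)J(m)$ in the sense of distributions. Integrating this term by parts, we obtain
\begin{equation}\label{loc}
\int\chi^2\dd(m)\,dx=\int\chi^2\big(|\nabla m|^2-2\bar\eta J(m)+|m'|^2\big)+A(x,m):\nabla m\,dx,
\end{equation}
where $A$ is continuous in $m$ and $|A|\le C(\chi^2+\chi|\nabla\chi|)|m'|$. Since $2|J(m)|\le|\nabla m|^2$, Young's inequality gives \eqref{cacc}.

By \eqref{cacc}, a subsequence of $m_n$ converges weakly in $H^1_{loc}$ and a.e.\ to some $m$. Expanding \eqref{loc} around $\nabla m$ gives
\[
\int\chi^2\dd(m_n)\,dx\ge\int\chi^2\dd(m)\,dx+(1-\bar\eta)\int\chi^2|\nabla m_n-\nabla m|^2\,dx-o(1).
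\]
Thus the convergence is strong and $\dd(m)\equiv0$. Now apply lemma \ref{l:cal}.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:iso}]
Since $|\nabla m_3|\le|m'||\nabla m|$, we have
\[
D(m)\ge\int(1-\bar\eta)|\nabla m|^2+|m'|^2-2\kappa|m'|^2|\nabla m|\,dx .
\]
This implies \eqref{quart}, because $|m'|^2\le|m-e_3|^2\le2|m'|^2+|m-e_3|^4$. By \eqref{quart} and \eqref{sob} we can fix $\delta>0$ such that
\[
V(m)\le C(D(m)+|N|),\qquad N:=\{x:V(m;B_1(x))>\delta\}.
\]
By lemma \ref{l:rigid} there are $R_1>R_0$ and $\delta_1>0$ with the following property. If $\int_{B_{R_1}(x)}\dd(m)\le\delta_1$, then either $\bar m_3(x)<-1/2$, or else $\bar m_3(x)>1/2$ and $x\notin N$. Call $x$ \emph{bad} if $\int_{B_{R_1}(x)}\dd(m)>\delta_1$. The bad points in $U$ have measure at most $C\int_{U+B_{R_1}}\dd(m)$. Since $|\nabla\Phi|\le C$, and $\nabla\Phi=0$ at the points that are not bad, we get \eqref{bv}.

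For $m\in\M$ the function $\Phi$ has compact support. The isoperimetric inequality, in the form
\begin{equation}\label{gns}
4\pi\int_{\R^2}f^2\,dx\le\Big(\int_{\R^2}|\nabla f|\,dx\Big)^2,
\end{equation}
gives $|\{\Phi=1\}|\le CD(m)^2$. Every point of $N$ is bad or lies in $\{\Phi=1\}$, and \eqref{iso} follows. For the last assertion, note that $V(m)\ge8\pi|\deg m|$.
\end{proof}

\subsection{Upper bounds and the cost of changing the degree}

\begin{lemma}[Upper bounds]\label{l:upper}
For $i,j\in\Z$ we have $I(i+j)\le I(i)+I(j)$ and $I(j)\le8\pi|j|$. For large $Q$ we have $\Delta(Q)\le C\sqrt Q\log Q$.
\end{lemma}

\begin{proof}
By \eqref{cut}, the maps that equal $e_3$ outside a compact set suffice to compute $I(j)$. Placing two of them side by side gives subadditivity. There are such maps of degree $\pm1$ with Dirichlet energy arbitrarily close to $8\pi$, and shrinking them makes the other terms in $E$ negligible. Hence $I(\pm1)\le8\pi$.

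Next take a radial map of degree $-1$ that equals $-e_3$ in $B_R$, equals $e_3$ outside $B_{R+1}$, and has $D\le CR$. If $R=C\sqrt Q\log Q$, then $B_R$ contains $Q+1$ disjoint disks of radius $C'\log Q$. In each we place a copy of $h$, glued to $-e_3$ near the rim. Since $\dd(h)=0$ and $h+e_3$ decays exponentially, each copy adds $1$ to the degree and at most $1/Q$ to $D$, provided that $C'$ is large.
\end{proof}

\begin{lemma}[Holes]\label{l:holes}
There is $\alpha\in(0,1/2)$ such that for all large $Q$,
\begin{equation}\label{lip}
\Delta(Q)\le\Delta(j)+Q^{-\alpha}|Q-j|\qquad\text{for all }j\in\Z .
\end{equation}
Moreover \eqref{asym} holds, and every $m\in\M$ of degree $Q$ with $D(m)\le\Delta(Q)+1$ satisfies \eqref{area} and the last assertion of theorem \ref{t:main}.
\end{lemma}

\begin{proof}
Let $m$ be as in the statement, and let $\rho:=\beta\log Q$, where $\beta>0$ is chosen in step 2. All $o(1)$ terms are uniform as $Q\to\infty$.

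\step{Step 1: Locating holes.}
We have $X(m)\ge8\pi Q$ and $D(m)=o(Q)$. By \eqref{quart} and \eqref{sob} there is $\delta=\delta(\kappa)>0$ such that $N':=\{x:X(m;B_1(x))>\delta\}$ has measure at least $cQ$. The points $x$ with $\int_{B_{2\rho}(x)}\dd(m)>Q^{-1/4}$ have measure at most $4\pi\rho^2Q^{1/4}D(m)=o(Q)$. Removing them from $N'$ leaves a set $\mathcal G$ with $|\mathcal G|\ge cQ$.

Let $x\in\mathcal G$. By lemma \ref{l:rigid} there is a point $z$ with $|z-x|\le C$ such that $m-h(\cdot-z)$ is $o(1)$ in $H^1(B_R(z))$ for every fixed $R$. We translate so that $z=0$.

\step{Step 2: Holes are isolated.}
Choose $r_0\in(1,2)$ such that $m-h=o(1)$ uniformly on $\partial B_{r_0}$. For a unit vector $\omega$, write $m(r_0\omega)=h(r_0\omega+y_\omega)$ with $|y_\omega|\le1/2$. The curve $\gamma(r):=h(r\omega+y_\omega)$, $r\ge r_0$, solves $\gamma'=\Xi(\gamma)\omega$ and stays in $\{\theta\ge\Theta(1/2)\}$. Let $\Lambda$ be the Lipschitz constant of $\Xi$ on $\{\theta\ge\theta_0\}$, where $\theta_0:=\Theta(1/2)/2$, and put
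\[
S(\omega):=\int_{r_0}^\rho\sqrt{\dd(m)(r\omega)}\,dr,\qquad\text{so that}\quad\int_{\mathbb S^1}S^2\,d\omega\le\rho\,Q^{-1/4}.
\]
For a.e.\ $\omega$, \eqref{coer} and Gronwall's inequality give
\[
|m(r\omega)-\gamma(r)|\le Ce^{\Lambda\rho}S(\omega)
\]
for as long as $r\le\rho$ and $m(r\omega)$ has not left $\{\theta\ge\theta_0\}$. If the right-hand side is below a small constant, $m(r\omega)$ cannot leave this set. Otherwise the bound holds trivially on $[r_0,\rho]$, with a larger $C$.

Choose $\beta$ so that $e^{\Lambda\rho}\le Q^{1/16}$. Then $|m(r\omega)+e_3|\le Ce^{-cr}+CQ^{1/16}S(\omega)$. Integrating and using \eqref{cacc}, we obtain
\begin{equation}\label{tail}
\int_{B_{\rho-1}\setminus B_R}|\nabla m|^2+|m+e_3|^2\,dx\le Ce^{-cR}+Q^{-1/10}\qquad\text{for }3\le R\le\rho/2 .
\end{equation}
Together with step 1, this shows that $\|m-h\|_{H^1(B_{\rho-1})}=o(1)$.

\step{Step 3: Counting holes.}
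By \eqref{tail}, each $x\in\mathcal G$ satisfies $\mathcal G\cap B_{\rho/2}(x)\subset B_C(x)$. A maximal $\rho/2$-separated subset of $\mathcal G$ therefore has at least $cQ$ points. The corresponding disks $B_{\rho/5}(z)$ are disjoint, and $m_3<0$ on at least half of each. This proves the last assertion of theorem \ref{t:main} and the lower bound in \eqref{area}. Since $|\{m_3<0\}|\le V(m)$, the rest of \eqref{asym} and \eqref{area} follows from \eqref{iso} and lemma \ref{l:upper}.

\step{Step 4: Removing and adding a hole.}
For $R=\rho/2$ the right-hand side of \eqref{tail} is at most $Q^{-3\alpha}$, for some $\alpha>0$. We modify $m$ in two ways using lemma \ref{l:glue}. First, we replace $m$ by $-e_3$ in $B_{\rho/2}$, gluing in the adjacent unit annulus. This changes the degree by $-1+o(1)$, hence by $-1$. Second, we instead replace $m$ by a centered copy of $h$ in a disk of radius $\rho/8$ that lies, with its unit neighborhood, in $B_{\rho-1}\setminus B_{\rho/2}$. This changes the degree by $+1$.

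Since $\dd(-e_3)=\dd(h)=0$, in both cases $D$ increases only in the gluing layer, by at most $C(Q^{-3\alpha}+e^{-c\rho})$. Decreasing $\alpha$ and letting $D(m)\to\Delta(Q)$, we get
\[
\Delta(Q\pm1)\le\Delta(Q)+Q^{-2\alpha}\qquad\text{for all large }Q .
\]
Iteration gives \eqref{lip} for $|Q-j|\le Q/2$. For the other $j$, \eqref{lip} follows from $\Delta(j)\ge0$ and $\Delta(Q)\le Q^{1-\alpha}/2$.
\end{proof}

\section{Existence and properties via the $\Gamma$-limit}\label{S:exist}

\subsection{Minimizers of large degree}
Let $H:=\{x_2<0\}$. The next lemma provides the flat wall. Its proof is given in subsection \ref{ss:flat}.

\begin{lemma}[Flat wall]\label{l:flat}
Let $Q_n\to\infty$, $L_n/\log Q_n\to\infty$, and $L_n=O(\log^2Q_n)$. Along a subsequence there are $m_n\in\M$ with $m_n=e_3$ outside $H$ and
\[
D(m_n)\le\Delta(Q_n)+C,\qquad|\deg m_n-Q_n|\le C,
\]
such that $\DD_n(m_n;B_r)$ is bounded for each $r$, and $m_n$ converges to $H$ in $\R^2$.
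\end{lemma}

\begin{proof}[Proof of proposition \ref{p:bind}]
It is equivalent to prove the inequality with $\Delta$ in place of $I$, and we may assume $j\le Q-j$. By \eqref{lip},
\[
\Delta(Q)\le\Delta(Q-j)+Q^{-\alpha}|j| .
\]
For $j<0$, lemma \ref{l:cal} gives $\Delta(j)\ge2\mu|j|$. For $1\le j\le Q^{\alpha/2}$, lemma \ref{l:iso} gives $\Delta(j)\ge c$. In both cases the claim follows for large $Q$.

It remains to exclude sequences $Q_n\to\infty$ and $Q_n^{\alpha/2}\le j_n\le Q_n/2$ with $\Delta(j_n)+\Delta(Q_n-j_n)\le\Delta(Q_n)+1$. Let $L_n:=\log^2Q_n$. Lemma \ref{l:flat} applies to the degrees $j_n$ and $Q_n-j_n$, and gives maps $m^1_n$ and $m^2_n$. Rotate $m_n^2$ by the angle $\pi$, and define $m_n$ as $m_n^1$ in $H$ and as the rotated map outside $H$. Then
\[
D(m_n)\le\Delta(Q_n)+C,\qquad|\deg m_n-Q_n|\le C,
\]
and $m_n(L_n\,\cdot)\to-e_3$ in $L^2_{loc}$. Theorem \ref{t:gamma}(i), applied to each of the two halves separately, gives $\liminf\DD_n(m_n;B_1)\ge4\sigma$.

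By \eqref{dilute}, we have $\int_{B_{2L_n}}|\nabla m_n|^2+|m_n+e_3|^2\,dx=o(L_n^2)$. So one of the unit annuli in $B_{2L_n}\setminus B_{L_n}$ contributes only $o(L_n)$ to this integral. Replace $m_n$ by $-e_3$ inside that annulus, gluing across it, and call the result $\tilde m_n$. Then
\[
D(\tilde m_n)\le\Delta(Q_n)-4\sigma L_n+o(L_n),\qquad|\deg\tilde m_n-Q_n|=o(L_n^2).
\]
Since $Q_n^{-\alpha}L_n^2\to0$, this contradicts \eqref{lip}.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
In view of lemma \ref{l:holes}, only existence remains to be shown. Let $Q$ be so large that proposition \ref{p:bind} holds and $I(Q)<8\pi Q$, which is possible by lemma \ref{l:upper} and $\mu<8\pi$. Let $m_n$ be a minimizing sequence. By \eqref{iso}, $V(m_n)$ is bounded.

\step{Step 1: A nontrivial limit.}
Suppose that $\sup_x\int_{B_1(x)}|m_n'|^2\to0$ along a subsequence. Then $\int|m_n'|^4\to0$ by \cite[lemma I.1]{Lio}, so the last term in \eqref{E} tends to zero and $I(Q)\ge8\pi Q$. This is excluded. After translating and passing to a subsequence, we therefore have $m_n-e_3\rightharpoonup m-e_3$ in $H^1$, with $m\in\M$ and $m\not\equiv e_3$. Put $j:=\deg m$.

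\step{Step 2: Splitting.}
Let $\eps>0$ be small. There is $R$ such that $V(m;\R^2\setminus B_R)<\eps$ and, along a subsequence, $V(m_n;B_{R+1}\setminus B_R)<\eps$. Cut $m_n$ along this annulus. By \eqref{cut},
\[
E(m_n)\ge E(\mi_n)+E(\mo_n)-C\eps,\qquad\deg\mi_n+\deg\mo_n=Q .
\]
A subsequence of $\mi_n$ converges weakly to a map $\tilde m$ that equals $m$ in $B_R$ and satisfies $V(\tilde m;\R^2\setminus B_R)\le C\eps$. Hence $\deg\tilde m=j$ and $E(\tilde m)\ge E(m)-C\eps$. Let $\zeta_n:=\mi_n-\tilde m$. All these maps equal $e_3$ outside $B_{R+1}$, so
\begin{align*}
E(\mi_n)&=E(\tilde m)+\int|\nabla\zeta_n|^2\,dx+o(1),\\
4\pi(\deg\mi_n-j)&=\int\mi_n\cdot(\partial_1\zeta_n\times\partial_2\zeta_n)\,dx+o(1).
\end{align*}
Therefore $E(\mi_n)\ge E(\tilde m)+8\pi|\deg\mi_n-j|-o(1)$. By lemma \ref{l:upper},
\[
8\pi|\deg\mi_n-j|+E(\mo_n)\ge I(Q-j).
\]
Letting $n\to\infty$ and then $\eps\to0$, we arrive at
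\[
I(Q)\ge E(m)+I(Q-j).
\]

\step{Step 3: Conclusion.}
If $j=0$, then $D(m)=E(m)\le0$, which contradicts lemma \ref{l:iso}. If $j\notin\{0,Q\}$, we contradict proposition \ref{p:bind}. So $j=Q$, and $m$ is a minimizer.
\end{proof}

\begin{remark}[Weak applied field]\label{r:field}
Add the term $b\int(1-m_3)\,dx$, $b>0$, to $E$, and denote the new infima by $I_b$. Then $I_b\ge I$, and $I_b(Q)\to I(Q)$ as $b\to0$. Since the gap in proposition \ref{p:bind} is uniform in $j$, strict binding and $I_b(Q)<8\pi Q$ hold for each $Q\ge Q_0$ and all $b<b_0(\kappa,Q)$. The first two assertions of lemma \ref{l:upper} and the proof just given apply without change. Hence $I_b(Q)$ is attained.
\end{remark}

\subsection{Low degrees}\label{ss:small}
We combine the completion of squares in \cite{Me} with \eqref{gns}, as in \cite{BMS}.

\begin{proof}[Proof of proposition \ref{p:small}]
By lemma \ref{l:upper}, it suffices to show that no $m\in\M$ of degree $Q$ has $E(m)\le8\pi Q$. Such a map would satisfy $(1-\kappa^2)\int|\nabla m|^2\le E(m)\le8\pi Q$, and hence $\kappa^2\int|\nabla m|^2<16\pi$. We have the pointwise relations
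\begin{gather*}
|\nabla m|^2-2J(m)\ge(a_1-b_2)^2,\\
2m'\cdot\nabla m_3+\operatorname{div}\big((1-m_3)m'\big)=-(1-m_3)(a_1-b_2).
\end{gather*}
Completing the square, and then using \eqref{gns} and $|\nabla m_3|\le|m'||\nabla m|$, we obtain
\[
E(m)-8\pi Q\ge\int|m'|^2-\frac{\kappa^2}4(1-m_3)^2\,dx\ge\Big(1-\frac{\kappa^2}{16\pi}\int|\nabla m|^2\,dx\Big)\int|m'|^2\,dx>0,
\]
a contradiction.
\end{proof}

\subsection{The $\Gamma$-limit}\label{ss:gamma}

\begin{proof}[Proof of theorem \ref{t:gamma}]
\step{Step 1: Compactness.}
Fix $R\ge1$. By lemma \ref{l:rigid} there are $R',\delta'>0$ such that $\int_{B_{R'}(x)}\dd(m_n)\le\delta'$ implies $X(m_n;B_R(x))\le X(h)+1$. Let $U'\Subset U''\Subset U$. The points $x\in L_nU''$ that violate the hypothesis have measure $O(L_n)$, with a constant depending on $R$. At these points we use the bound $X(m_n;B_R(x))\le CR^2+C\int_{B_{R+1}(x)}\dd(m_n)$, which follows from \eqref{cacc}. Integration over $x\in L_nU''$ gives
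\[
\limsup L_n^{-2}X(m_n;L_nU')\le C|U''|R^{-2}.
\]
Letting $R\to\infty$ proves \eqref{dilute}.

By \eqref{dilute} and Poincar\'e's inequality, $m_n'$ and $m_{n,3}-\bar m_{n,3}$ tend to zero in $L^2_{loc}(U)$ after rescaling. Hence so does $m_n-(1-2\Phi_n)e_3$. By \eqref{bv}, $\Phi_n(L_n\,\cdot)$ is bounded in $BV_{loc}(U)$. So a subsequence of $m_n$ converges to a set $F$, and
\begin{equation}\label{rough}
\per(F;U)\le C\liminf\DD_n(m_n;U).
\end{equation}

\step{Step 2: Joining two sequences.}
Let $W\Subset W'\Subset U$ be concentric disks or squares. Suppose that $m_n$ and $\tilde m_n$ both have bounded $\DD_n$ in $U$, and that their limits agree in $W'\setminus W$. Divide $L_n(W'\setminus W)$ into layers of unit width. By \eqref{dilute}, there is a layer $T_n$ with
\[
X(m_n;T_n)+X(\tilde m_n;T_n)+\int_{T_n}|m_n-\tilde m_n|^2\,dx=o(L_n).
\]
Lemma \ref{l:glue} gives a map that equals $\tilde m_n$ on the inner side of $T_n$ and $m_n$ on the outer side, and has $X=o(L_n)$ on $T_n$.

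\step{Step 3: Lower bound.}
Let $S:=(-\frac12,\frac12)^2$. Define $\sigma$ as the infimum of $\liminf\DD_n(m_n;S)$ over all sequences $L_n\to\infty$ and all $m_n$ that converge to $H$ in $S$. By \eqref{rough}, $\sigma>0$. Fix a Lipschitz map $w=w(x_2)$ into $\Sp$ with $w=\pm e_3$ for $\pm x_2\ge1$. The choice $m_n=w$ shows that $\sigma<\infty$.

Now let $m_n$ converge to $F$ in $U$. Pass to a subsequence that realizes the limit inferior and along which the measures $\DD_n(m_n;\cdot)$ converge weakly to a measure $\nu$. For $\mathcal H^1$-a.e.\ point $x$ of the reduced boundary of $F$, the blow-up of $F$ at $x$ is a half-plane. Moreover the density of $\nu$ with respect to $|D\mathbf 1_F|$ at $x$ equals $\lim_{r\to0}\nu(x+r\overline{S_x})/r$, where $S_x$ is the unit square aligned with that half-plane. Choose $r_k\to0$ and then $n_k$ sufficiently large. After a rigid motion, the maps $m_{n_k}$ with the lengths $r_kL_{n_k}$ are admissible in the definition of $\sigma$. So the density is at least $\sigma$, which proves (i).

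\step{Step 4: Upper bound.}
Let $\eps>0$. Take a sequence that realizes $\sigma$ up to $\eps$. By step 2, join it to $w$ between the squares $(1-\eps)S$ and $(1-\eps/2)S$. A late member of the resulting sequence is a \emph{tile}: a map on a square $\ell S$ that equals $w$ near the boundary and has $\int_{\ell S}\dd\le(\sigma+C\eps)\ell$.

Let $F$ be a polygonal set. Along each edge of $L_nF$ place rotated copies of the tile side by side, stopping at a bounded distance from the vertices. Use the rotated profile $w$ on the remaining parts of the edges, and $\mp e_3$ in the rest of $L_nF$ and of its complement. Since $\Sp$ is simply connected, the map can be completed in a bounded neighborhood of each vertex at a cost independent of $n$. The resulting maps converge to $F$ and satisfy $D(m_n)\le(\sigma+C\eps)L_n\per(F)+O(1)$.

Bounded sets of finite perimeter can be approximated by polygonal sets in measure and in perimeter \cite{Mag}. A diagonal argument, together with (i), proves (ii).
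\end{proof}

Applying (i) in the complement of a closed set $Z$, we see that the sequence in (ii) also satisfies
\begin{equation}\label{closed}
\limsup\DD_n(m_n;Z)\le\sigma|D\mathbf 1_F|(Z).
\end{equation}

\subsection{Proof of the flat wall lemma}\label{ss:flat}

\begin{proof}[Proof of lemma \ref{l:flat}]
We drop the index $n$ where possible and put $\eps:=Q^{-\alpha}$, so that $\eps L^k\to0$ for every $k$. Take $m\in\M$ of degree $Q$ with $D(m)\le\Delta(Q)+\eps$. By \eqref{lip},
\begin{equation}\label{almost}
D(m)\le D(\tilde m)+\eps\big(1+|\deg\tilde m-Q|\big)\qquad\text{for all }\tilde m\in\M .
\end{equation}
For a family $U_t$ of disks or half-planes as in \eqref{cut}, write $v(t):=V(m;U_t)$. We have $|\deg\mo-Q|\le Cv(t+1)$. So \eqref{almost} with $\tilde m=\mo$, together with \eqref{cut}, gives
\begin{equation}\label{key}
\int_{U_t}\dd(m)\,dx\le D(\mi)\le C\big(v(t+1)-v(t)\big)+C\eps\big(1+v(t)\big).
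\end{equation}

\step{Step 1: The top of the bag.}
Let $U_t=\{x_2>-t\}$. Since $V(m)\ge8\pi$, we can translate $m$ so that $v(0)=1$. Suppose that $V(m;B_1(x))\le\delta_0$ for all $x\in U_{t_1+2}$. For $0\le t\le t_1$, we apply \eqref{quart} to $\mi$ and use \eqref{cut}, \eqref{sob}, and \eqref{key} to find
\[
v(t)\le V(\mi)\le C\big(v(t+1)-v(t)\big)+C\eps\,v(t)+C\delta_0\,v(t+3).
\]
If $\delta_0=\delta_0(\kappa)$ is small, this implies $v(t+3)\ge(1+c)v(t)$. But $V(m)\le Q^2$ by \eqref{iso}, so $t_1\le C\log Q$. Hence there is a point $z$ with
\[
z_2\ge-C\log Q\qquad\text{and}\qquad V(m;B_1(z))>\delta_0 .
\]
We translate horizontally so that $z_1=0$.

\step{Step 2: Lower density bound.}
Let $U_t=B_t(z)$ with $t\ge1$. Then $V(\mi)\ge v(t)\ge\delta_0$, so \eqref{iso} gives $D(\mi)\ge c\sqrt{v(t)}$. As long as $v(t)\le L^2$, the last term in \eqref{key} is negligible and $v(t+1)\ge v(t)+c\sqrt{v(t)}$. Therefore
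\begin{equation}\label{dens}
V(m;B_t(z))\ge ct^2\qquad\text{for }1\le t\le L .
\end{equation}
Since $V(m;\{x_2>0\})=1$, this forces $z_2\le C$. In particular $|z|=o(L)$.

\step{Step 3: Upper density bound.}
Let $U_t=B_t(0)$ and $G(t):=\int_{B_t}\dd(m)\,dx$. For $t\ge2$, \eqref{cacc} gives
\[
v(t+1)-v(t)\le C\big(t+G(t+2)-G(t-1)\big),\qquad v(t)\le C\big(t^2+G(t+2)\big).
\]
Inserting these bounds in \eqref{key}, we obtain
\[
G(t-1)\le\vartheta\,G(t+2)+Ct\qquad\text{for }2\le t\le1/\eps,
\]
with $\vartheta=\vartheta(\kappa)<1$. We iterate this $C\log Q$ times and use $G\le D(m)\le Q$. The result is $G(rL)\le C(r+1)L$ for every fixed $r$ and large $n$.

By theorem \ref{t:gamma}, a subsequence converges in $\R^2$ to a set $F$ of locally finite perimeter. The normalization in step 1 gives $F\subset H$ up to a null set. From \eqref{dens} and \eqref{dilute} we get
\begin{equation}\label{touch}
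|F\cap B_r|\ge cr^2\qquad\text{for }0<r\le1 .
\end{equation}

\step{Step 4: The limit is a half-plane.}
Let $F'$ be a set of locally finite perimeter with $F'\triangle F\Subset B_r$, and let $r'>r$. Take the sequence $\tilde m_n$ of theorem \ref{t:gamma}(ii) for the set $F'\cap B_{2r'}$. Join it to $m_n$ between $B_r$ and $B_{r'}$, as in step 2 of the proof of that theorem. By \eqref{dilute}, this changes the degree of $m_n$ by $o(L_n^2)$. So \eqref{almost} yields
\[
\DD_n(m_n;B_r)\le\DD_n(\tilde m_n;B_{r'})+o(1).
\]
We pass to the limit using theorem \ref{t:gamma}(i) and \eqref{closed}, and then let $r'\downarrow r$. This gives $\per(F;B_r)\le\per(F';B_r)$ whenever $|D\mathbf 1_F|(\partial B_r)=0$.

Thus $F$ minimizes perimeter under all compact perturbations. In the plane, the only such sets are $\emptyset$, $\R^2$, and the half-planes \cite{Mag}. From $F\subset H$ and \eqref{touch} we conclude that $F=H$.

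\step{Step 5: Trimming.}
Cut $m$ along the strip $\{0<x_2<1\}$, keep the lower part $\mo$, and shift it down by one unit. Since $V(m;\{x_2>0\})=1$, this changes $D$ and the degree by at most $C$. It does not affect the limit. The resulting maps have all the stated properties.
\end{proof}

\section*{Appendix: The radial profile}

\begin{proof}[Proof of lemma \ref{l:profile}]
For $\lambda>0$, let $\Theta_\lambda$ be the solution of \eqref{ode} with $\Theta_\lambda(0)=0$ and $\Theta_\lambda'(0)=\lambda$. By the standard theory of regular singular points, it is smooth, and it depends continuously in $C^1_{loc}[0,\infty)$ on $\lambda\ge0$ and on the coefficients of the equation. We write $\cs:=\cos\Theta$ and use \eqref{Pi}, with $\Pi(0)=0$. While $\Theta$ increases within $[0,\pi]$, we have $\Pi\le\kappa\pi r$, so $p$ is bounded on $r\ge1$.

A direct computation shows that $Z_1:=s-p+q$, $Z_2:=s+p-q$, and $Z_3:=p+q-s$ solve
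\[
Z_i'=A_iZ_i+\frac sr\,g_i(\Theta),
\]
where
\begin{align*}
A_1&=-\cs-\tfrac{1+\cs}r,&A_2&=\cs-\tfrac{1+\cs}r,&A_3&=-\cs-\tfrac{1-\cs}r,\\
g_1&=1+2\cs-\kappa s,&g_2&=1+2\cs+\kappa s,&g_3&=-1+2\cs+\kappa s .
\end{align*}
Each $g_i$ is a shifted sinusoid with $g_i(0)>0>g_i(\pi)$, so it has exactly one zero in $(0,\pi)$. Put $W_i:=Z_i\exp(-\int_1^rA_i)$. Then $W_i'$ has the sign of $g_i(\Theta)$ while $0<\Theta<\pi$. As $r\to0$, the functions $W_1$ and $W_2$ tend to zero and $W_3$ has a positive limit.

Let $\mathcal O$ be the set of $\lambda$ such that $\Theta_\lambda(R)=\pi$ for some $R$, with $\Theta_\lambda'>0$ on $[0,R]$. This set is open.

\step{Step 1: Large $\lambda$ belong to $\mathcal O$.}
As $\lambda\to\infty$, $\Theta_\lambda(t/\lambda)\to2\arctan(t/2)$ in $C^1_{loc}$. Let $r_1:=4/\lambda$. For large $\lambda$ we have $p>0$ on $[0,r_1]$, $\Theta(r_1)>\pi/2$, and $\Pi(r_1)\ge2c/\lambda$. Let $[r_1,r_2)$ be the maximal interval on which $\Theta<\pi$ and $\Pi>c/\lambda$. On it, $rp\ge\max\{s,\sqrt{c/\lambda}\}$. Hence $s\le2r_1/r$ and $\log(r_2/r_1)\le C\sqrt\lambda$. By \eqref{Pi}, $\Pi$ decreases by at most $\int_{r_1}^{r_2}2rs^2\,dr\le C\lambda^{-3/2}$. So the interval ends with $\Theta(r_2)=\pi$ and $p(r_2)>0$.

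\step{Step 2: Small $\lambda$ do not belong to $\mathcal O$.}
Suppose that $\lambda_n\in\mathcal O$ and $\lambda_n\to0$. The first points $R_n$ at which $\Theta_{\lambda_n}=\pi/4$ tend to infinity. A subsequence of $\Theta_{\lambda_n}(R_n+\cdot)$ converges in $C^1_{loc}$ to a solution of $\Theta''=s\cs$ that is nondecreasing and nonnegative on $(-\infty,0]$. This limit is therefore the heteroclinic orbit $p=s$. Along it,
\[
\int_\R s^2(\kappa p-1)\,dt=\frac{\kappa\pi}2-2<0 .
\]
Fix $T$ such that the integral over $[-T,T]$ is negative and $2\kappa s(\pm T)<1$.

For large $n$ we have $\kappa p<1$ on $(0,1]$, so $\Pi(1)<0$. If $r\ge1$, $|r-R_n|\ge T$, and $\Pi(r)\le0$, then $\kappa p\le\sqrt2\kappa s<1$, so $\Pi$ is nonincreasing there. Across $[R_n-T,R_n+T]$ the net change of $\Pi$ is negative, by the choice of $T$. Hence $\Pi\le0$ at the first point where $\Theta=\pi$. This is impossible, because $\Pi=r^2p^2>0$ at that point.

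\step{Step 3: The profile.}
Let $\lambda:=\inf\mathcal O>0$ and $\Theta:=\Theta_\lambda$. Then $\lambda\notin\mathcal O$, and $p\ge0$ as long as $\Theta<\pi$.

Suppose that $p(r_0)=0$ at a point of this range. Then $p'(r_0)=0$, so $(r_0+r_0^{-1})\cs+\kappa s=0$. Thus $\cs<0$ and $g_2\ge1$ at $r_0$. It follows that $g_2(\Theta)>0$ on $[0,r_0]$, so $s-q=Z_2(r_0)>0$, that is, $r_0>1$. Differentiating \eqref{ode} now gives $r_0\,p''(r_0)=(1-r_0^{-2})s\cs<0$, which contradicts $p\ge0$.

So $p>0$ while $\Theta<\pi$. Since $\lambda\notin\mathcal O$, and since $\Theta=\pi$, $p=0$ is excluded by uniqueness, $\Theta$ never reaches $\pi$. If $\Theta(\infty)\le\pi/2$, then $rp$ is increasing and $\Theta$ is unbounded. If $\pi/2<\Theta(\infty)<\pi$, then $(rp)'\to-\infty$. Both are impossible, so $\Theta(\infty)=\pi$.

\step{Step 4: The inequalities.}
Each $W_i$ first increases and then decreases, and its limit at $0$ is nonnegative. As $r\to\infty$ we have $A_1,A_3\to1$ and $Z_1,Z_3$ are bounded, so $W_1,W_3\to0$. Also $Z_2>0$ for $r>1$. Hence all $Z_i$ are positive, which is \eqref{tri}. In particular $s/2\le p\le3s/2$ for $r\ge2$, which gives the exponential decay.

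For large $r$ and $i\in\{1,3\}$ we have $Z_i'\le2Z_i-s/(2r)$. Integrating over $[r,r+1]$ and using $|s'|\le3s/2$, we get $Z_i\ge cs/r$. Also $Z_2\ge s/2$ and $2pq\le3s^2/r$. Therefore
\[
1-\eta=\frac{Z_1Z_2}{2pq}\ge c,\qquad1+\eta=\frac{Z_3(p+q+s)}{2pq}\ge c
\]
for large $r$. On compact subsets of $(0,\infty)$, the bound on $\eta$ follows from \eqref{tri}.
\end{proof}

\end{document}
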